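\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm}
\usepackage{geometry}

\newtheorem{thrm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\ind}{\mathbbm{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Pc}{\mathbb{P}_{\mathbf c}}
\newcommand{\Ec}{\mathbb{E}_{\mathbf c}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\II}{\mathcal{I}}

\title[Forward and hybrid scores]{Limiting distribution of Forward and hybrid scores for alignments with gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the null distribution of the scores obtained by adding the weights
of all gapped local alignments between a profile hidden Markov model and a
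random sequence. For profiles with independent columns we prove Eddy's
conjecture that the Forward score has an exponential tail with the universal
rate $\log 2$ per bit. The constant in front of the tail is the reciprocal of
an information rate, and the centred Forward sum converges to the Landau
distribution. We also prove the conjecture of Yu and Hwa that the hybrid score
is in the limit Gumbel distributed with parameter $\lambda=1$, under a
condition on the composition of the profile which is shown to be sharp.
The gap probabilities are fixed, need not be small, and may vary along the
profile. For the Viterbi score the universal rate fails.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The significance of a local alignment is judged by comparing its score with
the scores that occur between independent random sequences. For the best
alignment without gaps the comparison rests on the formula of Karlin and
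Altschul~\cite{KA90}. The underlying Gumbel law was proved by Dembo, Karlin
and Zeitouni~\cite{DKZ94} under an entropy condition and was extended to
Markov chains by Hansen~\cite{Han06}. Basrak and Planini\'c~\cite{BP21}
described the clusters of high scores by a compound Poisson limit. When gaps
are allowed, Arratia and Waterman~\cite{AW94} found the transition between
linear and logarithmic growth of the best score. The growth constant in the
logarithmic phase and the related large deviations were obtained
in~\cite{Zha95,GY04}. Siegmund and Yakir~\cite{SY00} found precise tail
probabilities when the number of gaps is bounded or the cost of opening a gap
grows with the score.

Methods based on hidden Markov models add up the weights of the alignments
instead of selecting the best one. Yu and Hwa~\cite{YH01} summed the weights
of all alignments with a given end point and maximised over the end point.
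From a heuristic argument and simulations they predicted that, for
probabilistic weights, the logarithm of this \emph{hybrid} quantity is Gumbel
distributed with parameter $\lambda=1$, whatever the gap probabilities are.
The prediction was extended to position specific weights in~\cite{YBH02}.
Eddy~\cite{Edd08} considered the sum over all local alignments, whose
logarithm is the \emph{Forward} score. He noted that its distribution was
unknown and conjectured that its tail is exponential with the same parameter,
which is $\log2$ when scores are measured in bits. He conjectured this value
also for the best single alignment, the \emph{Viterbi} score. The
significance estimates of the program HMMER are based on these conjectures,
and a related conjecture is used in~\cite{Fri24}. Martingale inequalities give
one-sided bounds of the conjectured kind. Along a single diagonal without gaps
the hybrid quantity is the Shiryaev--Roberts statistic, whose passage times
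were analysed by Pollak~\cite{Pol87}. To our knowledge neither the Forward nor
the hybrid conjecture has been proved for any model with gaps.

Here we prove both for profiles whose columns are drawn independently from an
arbitrary finite set of types (Theorem~\ref{thm.main}). This includes the
comparison of two random sequences by a pair hidden Markov model. The results
hold conditionally on the profile. We also obtain the constant in the Forward
tail and the whole limit law of the Forward sum. In the other direction we
show that the hybrid formula fails when the composition of the profile is too
biased, and that the Viterbi tail always has a larger exponent than conjectured
(Theorem~\ref{thm.fail}).

The approach is the one by which Haydn and Vaienti~\cite{HV20} obtained
compound Poisson laws for entries to neighbourhoods of null sets. Time is cut
into blocks that are much longer than a cluster. The law of a cluster is found
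by viewing it from each of its members and dividing by its size, and the
blocks are then added as independent variables. In our case the members are
alignments and the size is their total weight. In this weighted form the
device is also the change of measure of~\cite{SY00}, and the passage from
clusters to stable laws follows Davis and Hsing~\cite{DH95}. The difficulty is
that a cluster contains exponentially many competing alignments. Most of the
paper is spent on showing that the logarithm of its weight nevertheless obeys
a renewal theorem and is never arithmetic.

Section~\ref{sec.sums} recalls the limit laws and Section~\ref{sec.results}
states the main result. In Section~\ref{sec.clusters} we describe a cluster as
seen from one of its alignments. Sections~\ref{sec.test} and~\ref{sec.coal}
show that competing alignments stay close to each other and meet.
Section~\ref{sec.renewal} contains the renewal theorem and
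Section~\ref{sec.proof} the proof of Theorem~\ref{thm.main}.
Section~\ref{sec.examples} treats examples, the multihit score and the two
negative results.

\section{Compound Poisson sums}\label{sec.sums}

Consider a Poisson process on $(0,\infty)$ with intensity $x^{-2}\,dx$. Its
points will be the rescaled weights of the clusters. The sum of the points
larger than $\eps$ is compound Poisson distributed. After subtraction of
$\log(1/\eps)$ it converges, as $\eps\to0$, to the totally skewed $1$-stable
law $\mathcal L$ with characteristic function
$$
\exp\int_0^\infty\left(e^{isx}-1-isx\ind_{x\le1}\right)\frac{dx}{x^2}.
$$
Up to a translation this is the Landau distribution. If each point $x$ carries
an independent copy of a mark $\rho\in(0,1]$, then the logarithm of the largest
product $x\rho$ has the Gumbel distribution function
$\exp(-\theta e^{-s})$, where $\theta=\EE\rho$ plays the role of the extremal
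index.

We use the following case of the classical convergence
criterion~\cite[\S25]{GK54}. Let $(X_B)$ be a triangular array of non-negative
variables, independent within each row and uniformly negligible. If
\begin{equation}\label{criterion}
\sum_B\PP(X_B>x)\to\frac1x\quad(x>0),\qquad
\lim_{\eps\to0}\limsup\sum_B\EE[X_B^2;X_B\le\eps]=0,
\end{equation}
then $\sum_B(X_B-\EE[X_B;X_B\le1])$ converges in law to $\mathcal L$.

\section{Assumptions and main results}\label{sec.results}

\subsection{The scores}
Let $q$ be a positive probability vector on a finite alphabet $\mathcal A$, and
write $q(y)$ for the product probability of a word $y$. A \emph{column type}
$c$ consists of a probability vector $e_c$ on $\mathcal A$ and a stochastic
matrix $\tau_c$ indexed by the symbols $\sM,\sI,\sD$ (match, insert, delete).
A \emph{profile} $\mathbf c=(c_i)_{i\in\mathbb Z}$ defines a Markov chain with
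three states in each column. From the state $\mathsf S_i$ the chain moves to
$\sM_{i+1}$, $\sI_i$ or $\sD_{i+1}$ with the probabilities in row $\mathsf S$
of $\tau_{c_i}$. The state $\sM_i$ emits a letter with law $e_{c_i}$, the
state $\sI_i$ emits a letter with law $q$, and $\sD_i$ is silent.

The profile is compared with a \emph{target} sequence
$(y_j)_{j\in\mathbb Z}$. Together they are called the \emph{data}. An
\emph{alignment} $\gamma$ is a finite path of the chain from a match state to
a match state, whose emitting states are assigned to consecutive positions of
the target. If $\sM_i$ is assigned to position $j$, then $(i,j)$ is a
\emph{match point} of $\gamma$. The weight $W(\gamma)$ is the product of the
transition probabilities along the path and of the odds
$e_{c_i}(y_j)/q(y_j)$ at its match points.

Let $Z(u,v)$ be the total weight of the alignments with first match point $u$
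and last match point $v$. Once a box in $\mathbb Z^2$ has been specified, an
asterisk in place of $u$ or $v$ means that this point is summed over the box.
For the box $[1,m]\times[1,L]$ put
$$
F=Z(*,*),\qquad H=\max_vZ(*,v),\qquad V=\max_\gamma W(\gamma),
$$
with the maxima taken inside the box. Up to additive constants and the choice
of base, $\log F$, $\log H$ and $\log V$ are the Forward, hybrid and Viterbi
scores.

\subsection{Assumptions}
The first three assumptions concern the model.

\noindent(I) {\em Independence:} The columns $c_i$ are i.i.d.\ with a positive
law $p$ on a finite set of types. The letters $y_j$ are i.i.d.\ with law $q$
and independent of the profile.\\
(II) {\em Positivity:} All entries of $e_c$ and $\tau_c$ are positive, except
that $\tau_c(\sI,\sD)$ and $\tau_c(\sD,\sI)$ may vanish.\\
(III) {\em Non-degeneracy:} Let $\bar e_c$ be the vector of asymptotic letter
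frequencies emitted by the constant profile $\cdots ccc\cdots$. The vectors
$\bar e_c$ are not all equal.

\vspace{2mm}
We write $\PP$ for the law of the data and $\Pc$ for its conditional law given
the profile. Two information rates enter the result. Choose a random profile,
start the chain in a match state and use its output as the target. Let
$v_0,v_1,\dots$ be the match points of this run and $Y^{(k)}$ the word emitted
before $v_k$. Let $\bar Q(y)$ be the probability, averaged over the profile,
that the output begins with $y$, and put $\Pi(y)=\bar Q(y)/q(y)$. Define
$$
\II=\lim_{k\to\infty}\frac1k\EE\log Z(v_0,v_k),\qquad
\II_0=\lim_{k\to\infty}\frac1k\EE\log\Pi(Y^{(k)}).
$$
Thus $\II$ is the information per match state, and $\II_0$ is the part of it
that can be seen without knowing the profile. We will show that the limits
exist and that $0\le\II_0<\II<\infty$.

The other two assumptions concern the way in which the lengths $m,L$ and a
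level $z$ tend to infinity.

\noindent(IV) {\em Size of the level:} $\log z\le\min(m,L)^{1/6}$.\\
(V) {\em Composition:} $\limsup\,\log m/\log z<1-\II_0/\II$.

\begin{thrm}\label{thm.main}
Assume (I)--(III). There is a constant $\theta\in(0,1]$ such that the following
limits hold, in probability with respect to the profile, when
$m,L,z\to\infty$ subject to (IV) and (V).

(a) If $z/(mL\log z)\to\infty$, then
$$
\frac z{mL}\,\Pc(F>z)\longrightarrow\frac1\II,\qquad
\frac z{mL}\,\Pc(H>z)\longrightarrow\frac\theta\II.
$$

(b) If $z=mL$, then for every real $x$
$$
\Pc\big(\log H\le\log(mL)+x\big)\longrightarrow
\exp\Big(-\frac\theta\II\,e^{-x}\Big).
$$
Moreover there are numbers $b=b(\mathbf c,m,L)$ with
$b/(mL\log(mL))\to1/\II$ such that the $\Pc$-law of $\II(F-b)/(mL)$ converges
to $\mathcal L$.
\end{thrm}

\begin{remark}
Part (a) is Eddy's conjecture on the Forward score. It applies to every model
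that satisfies (I)--(III), since (V) holds once $z$ exceeds a fixed power of
$m$. Part (b) contains the conjecture of Yu and Hwa. For $z=mL$ condition (V)
is an analogue of the entropy condition in~\cite{DKZ94}, and
Theorem~\ref{thm.fail} shows that the formula fails under the reverse
inequality. We do not treat the case of equality, the Forward sum at levels
below those allowed by (V), or profiles with dependent columns.
\end{remark}

\section{Clusters seen from an alignment}\label{sec.clusters}

The letters $C$ and $\kappa$ denote positive constants which may change from
line to line. An event is \emph{rare in $k$} if its probability is at most
$Ce^{-\kappa k}$. We write $X\approx_kY$ if $|X-Y|\le Ce^{-\kappa k}$ outside
such an event. Distances in $\mathbb Z^2$ are taken in the maximum norm.

Let $\MM$ be the measure on pairs (data, alignment) which has density
$W(\gamma)$ with respect to the product of $\PP$ and counting measure. If
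$F_\Lambda$ is the total weight of the alignments in a box $\Lambda$, then for
every bounded function $X$ of the data
\begin{equation}\label{palm}
\EE[F_\Lambda X]=\int_{\gamma\subset\Lambda}X\,d\MM.
\end{equation}
The same identity holds conditionally on the profile. The choice
$X=\ind_{F_\Lambda>z}/F_\Lambda$ counts a heavy cluster once from each of its
members and divides by its size. It is the counterpart of the identity
$\PP(N=k)=\frac1k\EE[N\ind_{N=k}]$ for the number $N$ of visits in a block,
from which the cluster probabilities are derived in~\cite{HV20}.

To describe $\MM$, run the chain in a random profile and cut the run just
before each match state. We call the pieces \emph{segments}. A segment records
its states, the types of its columns and its letters, and its \emph{size} is
its number of states. Columns which have not been reached are independent of
the past. Hence the segments are i.i.d., they take countably many values, and
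their sizes have exponential tails.

Let $\omega=(\omega_l)_{l\in\mathbb Z}$ be i.i.d.\ segments and $T$ the shift.
Laid end to end they form a profile, a target and an infinite alignment. Let
$v_l$ be the match point of $\omega_l$, with $v_0=(0,0)$. Independently, let
$\zeta^-$ be a half-infinite profile and target distributed as in (I), and
$\zeta^+$ a half-infinite sequence of i.i.d.\ letters with law $q$. We write
$\QQ$ for the law of $(\omega,\zeta^-,\zeta^+)$ and let $T$ act on $\omega$
only. The data $\mathcal D_k$ are obtained from $\omega$ by replacing the
columns and letters before $v_0$ by $\zeta^-$, and the letters from $v_k$
onwards by $\zeta^+$. The profile of $\mathcal D_k$ does not depend on $k$.

\begin{lem}\label{lem.planted}
The restriction of $\MM$ to the alignments which start at the origin and have
$k$ match points is the law of $\mathcal D_k$ together with the alignment
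$v_0,\dots,v_{k-1}$.
\end{lem}

\begin{proof}
The transition factors in $W(\gamma)$ give the probability that the chain
follows $\gamma$. The odds change the law of the letter at each match point
from $q$ to $e_{c_i}$, and all other letters keep the law $q$. The letters of
$\omega_{k-1}$ after its match come from insert states and so have law $q$ as
well.
\end{proof}

For the same reason, for any $a<b$ the law of the alignment $v_a,\dots,v_b$
together with the data in the box it spans is dominated by $\MM$.

\begin{lem}\label{lem.rates}
For all words $C^{-1}\le\Pi(yy')/(\Pi(y)\Pi(y'))\le C$. The limits $\II$ and
$\II_0\ge0$ exist and $k^{-1}\log Z(v_0,v_k)\to\II$ almost surely. For each
$\eps>0$ the events
$$
\log Z(v_0,v_k)\le k(\II-\eps)\qquad\text{and}\qquad
|\log\Pi(Y^{(k)})-k\II_0|\ge\eps k
$$
are rare in $k$.
\end{lem}

\begin{proof}
After averaging over the profile, the successive emitting states, each labelled
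by the type of its column, form a finite Markov chain. All its two-step
transition probabilities and all emission probabilities are positive. The
probabilities of emitting a given word from two different initial laws are
therefore comparable, which gives the first claim.

After removal of the bounded odds factor at $v_b$, the array
$\log Z(v_a,v_b)$ is superadditive and depends only on
$\omega_a,\dots,\omega_{b-1}$. The array given by $\log\Pi$ is additive up to
bounded errors. Both are bounded in modulus by $C$ times the total size of the
segments. Kingman's theorem gives the limits. Cram\'er's bound, applied to
consecutive groups of a large fixed number of segments, gives the two
estimates. Finally $\II_0\ge0$, because the words of length $k$ with
$\Pi\le e^{-\eps k}$ have $\bar Q$-probability at most $e^{-\eps k}$.
\end{proof}

\section{Recognising an alignment}\label{sec.test}

By (II) there is an integer $K$ such that the number of letters which the chain
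emits in $n$ consecutive columns lies in $[n/K,Kn]$ outside an event rare in
$n$, uniformly in the columns and in the state in which they are entered. The
next lemma recognises these letters by comparing signs of sums over
sub-blocks. A similar comparison of block majorities is used by Jeong and
Pernice~\cite{JP26} for the deletion channel.

\begin{lem}\label{lem.test}
For arbitrarily large $n$ there are sets $\mathcal T$ of pairs consisting of a
string of $n$ columns and a word of length in $[n/K,Kn]$, with the following
properties.

(a) For every word, the $p$-probability of the strings which form with it a
pair in $\mathcal T$ is at most $\exp(-n^{1/4})$.

(b) A random string and the word emitted in it form a pair in $\mathcal T$ with
probability tending to one, whichever state the string is entered in.
\end{lem}

\begin{proof}
Let $\bar e$ be the asymptotic letter frequencies for a random profile and
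$\nu$ the asymptotic number of letters per column. By (III) there are a type
$c$ and a letter $\mathsf a$ with $\bar e_c(\mathsf a)>\bar e(\mathsf a)$. Put
$g(y)=\ind_{y=\mathsf a}-\bar e(\mathsf a)$ and let $\eta_i$ be the sum of $g$
over the letters emitted in column $i$. For an integer $l$ let $f_i$ be the
indicator of $c_i=\dots=c_{i+l-1}=c$, minus $p_c^l$.

Every column is entered in its match state with probability bounded below.
Hence the chain forgets its state exponentially fast along the columns,
whatever they are. In the stationary regime $\EE\eta_i=0$ and
$$
\sum_i\EE[f_1\eta_i]
=p_c^l\Big(l\nu_c\big(\bar e_c(\mathsf a)-\bar e(\mathsf a)\big)+\mathcal O(1)\Big),
$$
where $\nu_c>0$ is the number of letters per column for the constant profile.
Fix $l$ so large that this is positive.

Let $n=w^{3/2}$ for a large square $w$, and divide the string into $\sqrt w$
sub-blocks of length $w$. Let $\xi_a$ be the sum of those $f_i$ that are
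determined by sub-block $a$, and $\sigma_a$ the sum of the $\eta_i$ in it. By
the central limit theorem for Markov chains, $w^{-1/2}(\xi_a,\sigma_a)$ is
asymptotically a centred Gaussian vector with positive covariance, for either
entering state. So for some $\eps>0$ and all large $w$, the signs of $\xi_a$
and $\sigma_a$ agree with probability at least $\frac12+2\eps$, conditionally
on the earlier sub-blocks.

Let $\sigma'_a$ be the sum of $g$ over the letters of the word in the positions
$((a-1)\nu w,a\nu w]$. The number of letters emitted in the first $aw$ columns
differs from $a\nu w$ by $\mathcal O(w^{3/4})$ in probability. The partial sums
of $g$ over the $w^{4/5}$ columns on either side of column $aw$ are
$o(\sqrt w)$ in probability. Hence $\sigma'_a$ and $\sigma_a$ have the same
sign with probability tending to one, uniformly in $a$.

Let $\mathcal T$ consist of the pairs with admissible word length for which
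$\xi_a$ and $\sigma'_a$ have the same sign for a fraction at least
$\frac12+\eps$ of the indices. Then (b) follows from the weak law of large
numbers. For a fixed word the signs of the $\xi_a$ are independent and
asymptotically fair, so Hoeffding's inequality gives the bound
$\exp(-\kappa n^{1/3})$ in (a).
\end{proof}

Divide the columns into fixed consecutive \emph{blocks} of length $n$. A path
\emph{crosses} a block if it visits the columns on both sides of it. It
\emph{passes} the block if it crosses it, has a match state in it, and the
block and the letters emitted in it form a pair in $\mathcal T$. Put
$$
d=K^2+3,\qquad\eps_0=\frac1{20(2d+1)}.
$$
We fix $n\ge K$ so large that the chain passes each new block with conditional
probability at least $1-\eps_0/2$, and so large that
\begin{equation}\label{choice}
(C_*n)^2\exp(-n^{1/4}/10)\le e^{-1}.
\end{equation}
Here $C_*$ depends only on $K$ and exceeds the constants in the two counting
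arguments below.

\begin{lem}\label{lem.long}
We have $\II>\II_0$. Let $G_k$ be the total weight of the alignments which
start at the origin and cover exactly $k$ letters. For
$\vartheta\in[\frac12,1)$ one has $\EE G_k^\vartheta\le Ce^{-\kappa k}$ under
$\PP$, with constants depending on $\vartheta$.
\end{lem}

\begin{proof}
Let $r=\lfloor k/(2Kn)\rfloor$ and consider the first $r$ blocks to the right of
the origin. Let $\mathcal E_k$ be the event that the first $k$ letters contain
$r$ consecutive words, at least half of which form a pair in $\mathcal T$ with
the corresponding block. There are at most $k(C_*n)^r$ choices for the words
and for the successful indices. So by Lemma~\ref{lem.test}(a) and
\eqref{choice}, for any fixed letters the event $\mathcal E_k$ is rare in $k$.
If the letters are emitted by the chain, then its complement is rare.

Thus $\PP(\mathcal E_k)$ and $\EE[G_k;\mathcal E_k^c]$ are exponentially
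small, while $\EE G_k\le1$. H\"older's inequality on $\mathcal E_k$ and
Jensen's inequality on $\mathcal E_k^c$ give the bound for $G_k$.

Next, let $y$ denote the word between the origin and a point $v$. By
Lemma~\ref{lem.planted} the $\QQ$-probability that $v_k=v$, that $\mathcal E_k$
occurs and that $Z(v_0,v_k)\le e^{\eps k}\Pi(y)$ is at most
$$
e^{\eps k}\sum_y\bar Q(y)\,\PP(\mathcal E_k\mid y)\le Ce^{(\eps-\kappa)k}.
$$
Take $\eps<\kappa$ and sum over $|v|\le Ck$. Lemma~\ref{lem.rates} now gives
$\II\ge\II_0+\eps$.
\end{proof}

\section{Coalescence of alignments}\label{sec.coal}

In this section we allow some columns to be \emph{frozen}, that is, to have
prescribed types. The measures $\PP$ and $\MM$ are modified accordingly, and
no constant depends on the frozen columns. This is needed only in
Lemma~\ref{lem.dense}.

A \emph{window} is a string of $r$ consecutive blocks without frozen columns.
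An alignment $\gamma$ in a box $\Lambda$ is \emph{$r$-regular} in $\Lambda$ if
the following two conditions hold.

\noindent(R1) In each window $\gamma$ emits at most $Knr$ letters, and there
are at most $\eps_0r$ blocks which it crosses but does not pass.\\
(R2) For each window in $\Lambda$ and all consecutive target intervals
$Y_1,\dots,Y_r$ in $\Lambda$ of total length at most $Knr$, at most $3r/10$
indices are stray.

\noindent Here $a$ is \emph{stray} if block $a$ of the window and the word in
$Y_a$ form a pair in $\mathcal T$, and one of three cases occurs:
(i) $\gamma$ does not visit the block; (ii) $\gamma$ crosses the block and
$Y_a$ ends before $\gamma$ enters it; (iii) $\gamma$ crosses the block and
$Y_a$ begins after $\gamma$ leaves it. Regularity depends only on the data in
$\Lambda$.

\begin{lem}\label{lem.regular}
If the sides of $\Lambda$ are at most $N$, then the alignments in $\Lambda$
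which are not $r$-regular have $\MM$-measure at most $CN^Ce^{-\kappa r}$.
\end{lem}

\begin{proof}
At the price of a factor $CN^C$ we fix the window and the two ends of $\gamma$.
The measure is then the law of the chain, restricted to the event that it
reaches the prescribed last point. Failure of (R1) is rare by the choice of $K$
and $n$.

Suppose that (R1) holds and (R2) fails. Fix the intervals $Y_a$, the target
positions and states in which $\gamma$ crosses the block boundaries of the
window, and a set of at least $r/10$ stray indices which belong to the same
case. There are at most $CN^C(C_*n)^{2r}$ choices. By the Markov property the
measure now factors into subprobability measures. There is one for the columns
and letters of each crossed block, one for each of the two remaining parts of
$\gamma$, and one for the data not used by $\gamma$. In the factor of a block
the marginal of the columns is at most their $p$-law.

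In case (i) the columns in question are independent of all letters. In case
(ii) the condition for index $a$ involves only the columns of block $a$ and
letters which precede those of this block. We integrate the factors from the
last to the first. In case (iii) we integrate from the first to the last. In
every case each selected index contributes a factor $\exp(-n^{1/4})$ by
Lemma~\ref{lem.test}(a), and \eqref{choice} completes the proof.
\end{proof}

A block is a \emph{contact} of two alignments if both pass all the blocks at
most $d$ blocks away from it, and the target intervals which they cover in it
overlap.

\begin{lem}\label{lem.contact}
Fix the data and let $r$ be large.

(a) If $\gamma_1$ satisfies (R1) and crosses a window while staying in
$\Lambda$, and $\gamma_2$ is $r$-regular in $\Lambda$, then this window
contains at least $r/2$ contacts.

(b) For any $\gamma_1,u,v$, the alignments from $u$ to $v$ which have at least
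$r/2$ contacts with $\gamma_1$ but no match point in common with it have total
weight at most $e^{-\kappa r}Z(u,v)$.
\end{lem}

\begin{proof}
(a) Apply (R2) for $\gamma_2$ to the intervals covered by $\gamma_1$, and
discard the stray indices. Discard the blocks within distance $d$ of a block of
the window which one of the two alignments crosses without passing. There are
at most $2(2d+1)\eps_0r=r/10$ of these. Finally discard the boundedly many
blocks within distance $d+1$ of the ends of the window or of $\gamma_2$. Every
remaining block is a contact.

(b) A match point can be joined to any point at displacement $(i,j)$ with
$i,j\ge2$, by $i-2$ deletions, a match and $j-2$ insertions. Let $\gamma_2$ be
one of the alignments in question, let block $a$ be a contact, and let $x$ be a
match point of $\gamma_1$ in it. The alignment $\gamma_2$ has match points
$x^\pm$ in the blocks $a\pm d$. Since $(d-1)n/K\ge Kn+2$, both coordinates of
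$x-x^-$ and of $x^+-x$ are at least $2$. They are also bounded. So $\gamma_2$
can be rerouted from $x^-$ through $x$ to $x^+$, and its weight changes by a
bounded factor.

At least $s=\lceil r/(4d+2)\rceil$ of the contacts lie in one residue class
modulo $2d+1$. We treat each class separately. The zones formed by the blocks
$a-d,\dots,a+d$, with $a$ in the class, are disjoint. Reroute $\gamma_2$ at any
$j$ of $s$ such contacts. The modified zones can be read off from the result,
since they are those in which it shares a match point with $\gamma_1$. In each
of them the original route has boundedly many possibilities. The total weight
$w$ of the alignments under consideration therefore satisfies
$\binom sjw\le C^jZ(u,v)$. With $j=\lfloor s/(2C)\rfloor$ we get
$w\le2^{-j}Z(u,v)$.
\end{proof}

The many-to-many map in (b) is the device of Kesten's pattern
theorem~\cite{Kes63}. Let $S$ and $E$ each be a point or an asterisk. The
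\emph{Gibbs law} of $(S,E)$ gives to each alignment counted by $Z(S,E)$ the
probability $W(\gamma)/Z(S,E)$.

\begin{thrm}\label{thm.coal}
Let $\Lambda$ be a box with sides at most $N$. For $\gamma\subset\Lambda$ the
following holds outside a set of $\MM$-measure at most $CN^Ce^{-\kappa k}$.
Let $v,v'$ be the ends of a stretch of $\gamma$ with at least $k$ match points
and no frozen column. Let $S$ be $*$ or a match point of $\gamma$ not after
$v$, and let $E$ be $*$ or a match point of $\gamma$ not before $v'$.

(a) We have
$$
\left|\log\frac{Z(S,E)\,Z(v,v')}{Z(S,v')\,Z(v,E)}\right|\le e^{-\kappa k},
$$
and the distributions of the last point under the Gibbs laws of $(S,E)$ and of
$(v,E)$ differ by at most $e^{-\kappa k}$ in total variation.

(b) Suppose that no column is frozen. If $S=*$, then with Gibbs probability at
least $1-e^{-\kappa k}$ the first point lies within distance $k$ of that of
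$\gamma$. The same holds for the last point if $E=*$.
\end{thrm}

\begin{proof}
Since the alignments in $\Lambda$ have total measure at most $N^4$, we may
assume that $k$ is large. Put $r=\lfloor\kappa_0k\rfloor$ with $\kappa_0$ small
compared with $1/(Kn)$.

Fix deterministic $S,E$, and let $\Lambda(S,E)$ be the sub-box between them,
where an asterisk stands for the corresponding corner of $\Lambda$. Restrict
$\MM$ to the alignments through $S$ and $E$. Retain only the part of $\gamma$
between them and the data in $\Lambda(S,E)$. The resulting measure is at most
$N^4\MM$. Indeed, integration over the other letters turns the weights of the
discarded parts into path probabilities, whose sum is at most one for each
choice of the two ends of $\gamma$.

Let $Z^{\rm irr}$ be the part of $Z=Z(S,E)$ due to alignments which are not
$r$-regular in $\Lambda(S,E)$. Then
$$
\EE[Z;\,Z^{\rm irr}>\delta Z]\le\delta^{-1}\EE Z^{\rm irr}.
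$$
We apply Lemma~\ref{lem.regular} and sum over $S,E$. Outside a set of the
stated measure we obtain, for all $S,E$ compatible with $\gamma$, that the
retained part of $\gamma$ is regular in $\Lambda(S,E)$, and that a Gibbs sample
is regular there with probability at least $1-e^{-\kappa k}$.

(a) Divide the match points of the stretch into five equal consecutive parts.
The alignment $\gamma$ crosses a window in the second part and one in the
fourth. By Lemma~\ref{lem.contact}(a), a regular sample from any of the four
Gibbs laws has contacts with $\gamma$ in both windows. Between them it crosses
a window while staying in $\Lambda(v,v')$, and this box is contained in all
four sub-boxes. Hence any two regular samples have at least $r/2$ contacts. By
Lemma~\ref{lem.contact}(b), two independent samples share a match point with
probability at least $1-e^{-\kappa k}$.

Now exchange the parts of two alignments after their first common match point.
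This is a bijection from the meeting pairs counted by $Z(S,E)Z(v,v')$ onto the
meeting pairs counted by $Z(S,v')Z(v,E)$. It preserves the product of the
weights and the last point belonging to $E$. Both claims follow.

(b) A regular sample has a contact with $\gamma$ in the first window crossed by
$\gamma$. It cannot cross a window to the left of $\gamma$, since by
Lemma~\ref{lem.contact}(a) it would have a contact with $\gamma$ there. So both
alignments start at most $2r+2$ blocks before the contact. By (R1) their first
points are at distance $\mathcal O(Knr)$, which is at most $k$. The last points
are treated in the same way.
\end{proof}

\section{The weight of a cluster}\label{sec.renewal}

\subsection{An additive representation}
Let $*_k$ denote summation over the points within distance $k$ of the
corresponding end of the planted alignment. For the data $\mathcal D_k$ put
$Z_k=Z(*_k,*_k)$, and let $H_k$ be the largest contribution of a single last
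point to this sum.

\begin{lem}\label{lem.cocycle}
There are functions $\varphi(\omega_0,\omega_1,\dots)$,
$\psi^-(\omega,\zeta^-)$ and $\psi^+(\omega,\zeta^+)$ with moments of all
orders, and $\rho(\omega,\zeta^+)\in(0,1]$, such that with
$A_k=\sum_{l=0}^{k-1}\varphi\circ T^l$
$$
\log Z_k\approx_k\psi^-+A_k+\psi^+\circ T^k,\qquad
H_k/Z_k\approx_k\rho\circ T^k.
$$
Moreover $\EE\varphi=\II$ and $\|A_k-k\II\|_s=\mathcal O(\sqrt k)$ for every
$s<\infty$.
\end{lem}

\begin{proof}
Outside a rare event $k$ segments have total size $\mathcal O(k)$. So by
Lemma~\ref{lem.planted} and the remark after it we can use
Theorem~\ref{thm.coal} with $N=\mathcal O(k)$. Part (b) of that theorem allows
us to pass between $*$, $*_k$ and $*_{k\pm1}$.

Put $\varphi_k=\log(Z(v_0,v_k)/Z(v_1,v_k))$, which depends on
$\omega_0,\dots,\omega_{k-1}$. Part (a) gives
$\varphi_{k+1}\approx_k\varphi_k$. So $\varphi_k$ converges almost surely to a
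limit $\varphi\approx_k\varphi_k$. Since $|\varphi_k|$ is at most $C$ times the
size of these segments, the convergence is exponentially fast in every $L^s$.
The means $\EE\varphi_k$ are the increments of $\EE\log Z(v_0,v_k)$, whence
$\EE\varphi=\II$. The translates of $\varphi_{j+1}-\varphi_j$ are
$j$-dependent. By the Marcinkiewicz--Zygmund inequality their centred sum of
length $k$ has $L^s$-norm at most $Cje^{-\kappa j}\sqrt k$. Summation over $j$
gives the bound for $A_k$.

For the data with left flank $\zeta^-$ put
$\psi^-_k=\log(Z(*_k,v_k)/Z(v_0,v_k))$. For the data of $\omega$ with the
letters from $v_0$ onwards replaced by $\zeta^+$, in which the planted
alignment ends at $v_{-1}$, put
$$
\psi^+_k=\log Z(v_{-k},*_k)-A_k\circ T^{-k},
$$
and let $\rho_k$ be the largest share of one last point in $Z(v_{-k},*_k)$.
Theorem~\ref{thm.coal} gives $\psi^-_{k+1}\approx_k\psi^-_k$,
$\rho_{k+1}\approx_k\rho_k$ and
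$$
\psi^+_{k+1}-\psi^+_k\approx_k
\log\frac{Z(v_{-k-1},v_{-1})}{Z(v_{-k},v_{-1})}-\varphi\circ T^{-k-1}
\approx_k0.
$$
Let $\psi^\pm$ and $\rho$ be the limits. We have $\psi^\pm\approx_k\psi^\pm_k$,
and the probability that $|\psi^\pm_k|>Ck$ decays faster than any power of $k$.
Hence $\psi^\pm$ have all moments. Since $\rho\approx_k\rho_k\ge(2k+1)^{-2}$,
we have $\rho>0$ almost surely. Finally, for $\mathcal D_k$ the theorem gives
$$
\log Z_k\approx_k\log\frac{Z(*_k,v_{k-1})}{Z(v_0,v_{k-1})}+\log Z(v_0,*_k),
\qquad H_k/Z_k\approx_k\rho_k\circ T^k,
$$
which yields the representation.
\end{proof}

The constant in Theorem~\ref{thm.main} is $\theta=\EE\rho$. It is the mean
share of a heavy cluster which is carried by its heaviest end point.

\subsection{The weights are not arithmetic}
Let $\alpha,\alpha'$ be strings of the same number $l$ of segments, both of
positive probability. If $(\omega_0,\dots,\omega_{l-1})=\alpha$, let $\omega'$
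be obtained by substituting $\alpha'$, and mark its quantities by a prime. The
substitution multiplies $\QQ$ by a constant and so preserves null sets. Put
\begin{equation}\label{Delta}
\Delta=\sum_{j<l}\big(\varphi(T^j\omega')-\varphi(T^j\omega)\big)
=\lim_{a\to\infty}\Delta_a,\qquad
\Delta_a=\log\frac{Z'(v'_{-a},v'_{l+a})}{Z(v_{-a},v_{l+a})}.
\end{equation}
The series converges almost surely, because for $j<0$ the approximation
$\varphi_{|j|}\circ T^j$ does not see the substitution. The second equality
follows from
$\sum_{j=-a}^{l-1}\varphi\circ T^j\approx_a
\log(Z(v_{-a},v_{l+a})/Z(v_l,v_{l+a}))$.

\begin{lem}\label{lem.dense}
The supports of the laws of $\Delta$, over all $\alpha,\alpha'$, generate a
dense subgroup of $\mathbb R$.
\end{lem}

\begin{proof}
Suppose that they all lie in $\delta\mathbb Z$ for some $\delta>0$. We show
that lengthening a long constant stretch of the profile would then leave the
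law of the output almost unchanged, which is impossible.

Fix a type $c$ and put $\beta=\tau_c(\sD,\sD)$. For $k\le\mu\le2k$ take $k$
random columns, then $\mu$ columns frozen to the type $c$, then $k$ random
columns. Start the chain in the match state of the first column, and restrict
to the event that it enters the column after the last one in its match state.
This event has probability bounded below. Let $P_\mu$ be the resulting
subprobability law of the $2k$ random columns and the emitted word. The run is
a string $\alpha$ of segments, which we extend by i.i.d.\ segments on both
sides.

Call a maximal run of deletions \emph{interior} if its columns and the two
adjacent ones are frozen. For $\mu<2k$ let $\alpha'$ be obtained by adding one
frozen column and one deletion to the first interior run. This is possible
outside an event rare in $k$. The map $\alpha\mapsto\alpha'$ is injective,
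keeps the number of segments, the random columns and the word, and multiplies
the probability by $\beta$. So an event which is rare for $\mu+1$ pulls back to
one which is rare for $\mu$. Note that $\Delta_0=\log(P_{\mu+1}/P_\mu)$,
evaluated at the given columns and word.

(1) We claim that $\Delta\approx_k\Delta_0$. Outside a rare event both random
parts of $\alpha$ contain at least $\kappa k$ match points. Let $v'$ be the last
one before the frozen columns. By Theorem~\ref{thm.coal}(a), with
$N=\mathcal O(k+a)$,
$$
\log\frac{Z(v_{-a-1},v_{l+a})}{Z(v_{-a},v_{l+a})}
\approx_{k+a}\log\frac{Z(v_{-a-1},v')}{Z(v_{-a},v')}.
$$
The same holds for $\omega'$, with the same right hand side. The right end
point is moved in the same way. Hence $\Delta_{a+1}\approx_{k+a}\Delta_a$, and
we sum over $a\ge0$.

(2) We claim that $|\Delta_0|\le\delta/2$ outside a rare event. The
\emph{skeleton} of a run records everything except the lengths of the interior
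deletion runs. Suppose that a skeleton has $j\ge1$ interior runs and that, for
$\mu$ frozen columns, their total length is $j+x$. Its probability is
$\binom{x+j-1}{j-1}\beta^x$ times a factor which does not depend on $\mu$.
Passing to $\mu+1$ multiplies it by
$$
\beta\,\frac{x+j}{x+1}.
$$
The run lengths are i.i.d.\ geometric variables. So for either value $\mu$ or
$\mu+1$, outside a rare event we have $j\ge\kappa k$, and $x/j$ is as close to
$\beta/(1-\beta)$ as we wish. Given $\eps>0$, the skeletons for which the ratio
is not in $[e^{-\eps},e^\eps]$ are therefore rare for both values.

Let $P^\circ_\mu$ and $P^\circ_{\mu+1}$ be the contributions of the other
skeletons. Their ratio lies in $[e^{-\eps},e^\eps]$. By Markov's inequality the
set $\{P^\circ_\mu<e^{-\eps}P_\mu\}$ is rare for $P_\mu$. Likewise
$\{P^\circ_{\mu+1}<e^{-\eps}P_{\mu+1}\}$ is rare for $P_{\mu+1}$, hence for
$P^\circ_\mu$, hence for $P_\mu$. Outside these two sets
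$|\Delta_0|\le2\eps$.

Since $\Delta\in\delta\mathbb Z$, (1) and (2) imply $\Delta_0\approx_k0$.
Hence the total mass of $(P_\mu-P_{\mu+1})_+$ is at most $Ce^{-\kappa k}$,
uniformly in $\mu$, and that of $(P_k-P_{2k})_+$ tends to zero. But under
$P_\mu$ the length of the word is $2k\nu+\mu\nu_c+o(k)$ in probability. So
$P_k$ and $P_{2k}$ are asymptotically singular, a contradiction.
\end{proof}

\subsection{The renewal theorem}
Renewal theorems for stationary sequences with fading memory go back to
Lalley~\cite{Lal86}. Our increments are local only outside rare events, so we
give a direct proof. It is a version of the Hopf argument for weak limits, as
used by Babillot~\cite{Bab02}.

\begin{thrm}\label{thm.renewal}
Let $\Phi$ be a Lipschitz function on $\mathbb R\times[0,1]$ with
$|\Phi(s,\cdot)|\le Ce^{-|s|}$, and put
$U_t=\sum_{k\ge1}\Phi(\log Z_k-t,H_k/Z_k)$. Then
$$
\lim_{t\to\infty}\EE U_t=\frac1\II\,\EE\int\Phi(s,\rho)\,ds,\qquad
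\lim_{a\to\infty}\limsup_{t\to\infty}\EE(|U_t|-a)_+=0.
$$
\end{thrm}

\begin{proof}
We first make the increments positive. By Lemma~\ref{lem.cocycle} the function
$\chi=\sup_{k\ge0}(k\II/2-A_k)$ has all moments. It depends on
$\omega_0,\omega_1,\dots$, and
$\tilde\varphi=\varphi+\chi-\chi\circ T\ge\II/2$. Let $\tilde A_k$ be the
ergodic sums of $\tilde\varphi$, and put $\tilde\psi^\pm=\psi^\pm\pm\chi$. The
representation of $\log Z_k$ holds with the new functions. At most $1+2/\II$ of
the sums $\tilde A_k$ lie in a unit interval $J$, and the same is true of the
sums $\tilde A_k\circ T^{-k}$. By stationarity we get for every event $B$
\begin{equation}\label{green}
\sum_k\QQ(B,\ \tilde A_k\in J)+\sum_k\QQ(T^{-k}B,\ \tilde A_k\in J)
\le C\,\QQ(B).
\end{equation}

Let $g$ be a bounded function of finitely many segments and $f$ a Lipschitz
function with compact support. The functions
$$
h_t(\omega,s)=\sum_{k\ge1}g(T^k\omega)f(\tilde A_k-s-t)
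$$
are uniformly bounded and uniformly Lipschitz in $s$. Let $h$ be a weak-$*$
limit along a sequence $t\to\infty$. It has a version which is Lipschitz in
$s$. We show that it is constant.

On the event that $\alpha$ occupies the places $j,\dots,j+l-1$, substitute
$\alpha'$ for it and call the result $\omega'$. For large $k$ the difference
$\tilde A_k(\omega')-\tilde A_k(\omega)$ equals a number
$\Delta^{(j)}(\omega)$ independent of $k$, and $g(T^k\omega')=g(T^k\omega)$.
Therefore
\begin{equation}\label{holonomy}
h(\omega',s+\Delta^{(j)}(\omega))=h(\omega,s)
\end{equation}
almost everywhere on this event. Let $j\to\infty$. A fixed measurable function
of $\omega$ changes under the substitution by an amount which tends to zero in
probability. We apply this to $h(\cdot,s)$, locally uniformly in $s$, and to
$\chi$. Together with \eqref{Delta} it shows that
$h(\omega,s+\Delta(T^j\omega))-h(\omega,s)\to0$ in probability on the event.

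Let $x$ be in the support of the law of $\Delta$. The event that $\alpha$
occurs at $j$ and $|\Delta\circ T^j-x|<\eps$ has a fixed positive probability.
Since $T$ is mixing, it is asymptotically independent of $h$. Hence
$|h(\omega,s+x)-h(\omega,s)|\le C\eps$ almost surely, for every $\eps$. By
Lemma~\ref{lem.dense}, $h$ does not depend on $s$. Then \eqref{holonomy} says
that $h$ is invariant under all changes of finitely many segments, so it is
constant by the zero-one law.

To find the constant put $a_k=\tilde A_k\circ T^{-k}$. For large $t$,
stationarity gives
$$
\EE\int_0^{\tilde\varphi}h_t\,ds
=\EE\Big[g\sum_{k\ge1}\int_{a_{k-1}}^{a_k}f(u-t)\,du\Big]=\EE g\int f.
$$
Since $\EE\tilde\varphi=\II$, we obtain for every bounded $g_0(\omega)$
\begin{equation}\label{product}
\sum_k\EE\big[g_0\cdot g\circ T^k\cdot f(\tilde A_k-t)\big]
\longrightarrow\frac1\II\,\EE g_0\,\EE g\int f.
\end{equation}
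By \eqref{green} this extends to all bounded measurable $g$. By integrating out
the flanks it extends to functions $g_0(\omega,\zeta^-)$ and
$g(\omega,\zeta^+)$.

The errors in Lemma~\ref{lem.cocycle} are summable, and each single term of
$U_t$ tends to zero in $L^1$. So up to $o(1)$ in $L^1$, $U_t$ equals
$$
\sum_k\Phi\big(\tilde\psi^-+\tilde A_k+\tilde\psi^+\circ T^k-t,\ \rho\circ T^k\big).
$$
By \eqref{green}, the terms for which
$\max(|\tilde\psi^-|,|\tilde\psi^+\circ T^k|)\in[x,x+1)$ have total $L^1$-norm
at most
$C(x+1)(\QQ(|\tilde\psi^-|\ge x)+\QQ(|\tilde\psi^+|\ge x))$. This is summable
over $x\in\mathbb N$. At a uniformly small cost we may thus cut off the
variables $\tilde\psi^\pm$, and then $\tilde A_k-t$, by continuous functions of
compact support. The remaining sum is bounded, which proves the second claim.
Its summand is a uniform limit of sums of products as in \eqref{product}, which
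proves the first.
\end{proof}

\section{Proof of Theorem 1}\label{sec.proof}

Put $t=\log z$. A \emph{strip} is a box $B=[1,m]\times J$, where the target
interval $J$ has a length $\ell$ with $t^3\le\ell\le2t^5$. Let $F_B$ and $H_B$
be the quantities $F$ and $H$ for this box.

\subsection{Estimating the distant alignments}

\begin{lem}\label{lem.far}
Let $Z^*_k$ be the total weight of the alignments in
$[-m,m]\times[-\ell,\ell]$ for the data $\mathcal D_k$. For every $C_0$,
uniformly in $k\le C_0t$, with probability $1-\mathcal O(t^{-5})$,
$$
Z^*_k\le Z_k+e^{-\kappa t}\max(z,Z_k).
$$
\end{lem}

\begin{proof}
Outside an event rare in $t$ the $k$ planted segments have total size
$\mathcal O(t)$. An alignment not counted by $Z_k$ then belongs to one of three
classes.

(1) It lies in $[-\ell^2,\ell^2]^2$. If $k\ge\eps t$, then
Theorem~\ref{thm.coal}(b) bounds the weight of this class by
$e^{-\kappa t}Z_k$ outside a rare event. If $k<\eps t$, resample the $k$
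matched letters from $q$. This produces data with law $\PP$ and changes every
weight by a factor at most $C^k$. So the class has mean weight at most
$C^k\ell^8$, and for small $\eps$ Markov's inequality suffices.

(2) It spans at least $\ell^2/2$ columns. The chain crosses so many columns
with at most $2\ell+1$ letters with probability at most $e^{-\kappa\ell^2}$,
and the odds are at most $C^\ell$. There are at most $Cm\ell\le Ce^t\ell$
starting points. So this class has weight at most one.

(3) It uses none of the columns of the planted segments. All other columns are
independent of the target. Given the planted segments and the target, the mean
weight of this class is therefore at most $(2m+1)\sum\Pi(y)$, where $y$ runs
over the subwords of the target in $[-\ell,\ell]$. We split $y$ into its parts
before, inside and after $Y^{(k)}$ and average over the flanks, on which $\Pi$
has mean one. By Lemma~\ref{lem.rates} the result is at most
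$Cm\ell^2\max\Pi(y)$, with the maximum over the subwords of $Y^{(k)}$. The same
lemma bounds this maximum by $e^{k\II_0+\eps t}$ outside an event rare in $t$.
For short subwords one uses $\Pi(y)\le C^{|y|}$.

By (V), if $\eps$ is small, then eventually
$\log m\le(1-\II_0/\II-5\eps)t$, and so
$$
\log m+k\II_0\le\max(t,k\II)-5\eps t.
$$
Also $\max(z,Z_k)\ge e^{\max(t,k\II)-\eps t}$ outside a rare event. Markov's
inequality finishes the proof.
\end{proof}

\subsection{The distribution in one strip}

\begin{lem}\label{lem.strip}
For $\Phi$ as in Theorem~\ref{thm.renewal} and $x>0$, we have in $L^1$ with
respect to the profile
\begin{gather*}
\frac1{m\ell}\,\Ec\Big[F_B\,\Phi\Big(\log\frac{F_B}z,\frac{H_B}{F_B}\Big)\Big]
\longrightarrow\frac1\II\,\EE\int\Phi(s,\rho)\,ds,\\
\frac1{m\ell t}\,\Ec[F_B;F_B\le xz]\longrightarrow\frac1\II.
\end{gather*}
\end{lem}

\begin{proof}
By \eqref{palm} and Lemma~\ref{lem.planted}, the first expression is the
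average over the $m\ell$ starting points of a sum over $k$. Its $k$th term is
the conditional mean of $\Phi(\log(F_B/z),H_B/F_B)$, given the profile, for the
translated data $\mathcal D_k$, on the event that the planted alignment lies in
$B$. On this event $F_B\ge Z(v_0,v_{k-1})$. By Lemma~\ref{lem.rates} the terms
with $k>C_0t$, where $C_0=4/\II$, add up to $o(1)$ in $L^1$.

The remaining terms add up to $\mathcal O(t)$. The starting points within
distance $Ct$ of the boundary of $B$ form a fraction $\mathcal O(t^{-2})$ by
(IV), so they can be neglected. For the other starting points, outside a rare
event, the planted alignment lies in $B$ and
$$
Z_k\le F_B\le Z^*_k,\qquad H_k\le H_B\le H_k+Z^*_k-Z_k.
$$
By Lemma~\ref{lem.far} we may replace $(F_B,H_B)$ by $(Z_k,H_k)$. Indeed, if
$Z_k\ge ze^{-\kappa t/2}$, then the relative error is exponentially small, and
otherwise both values of $\Phi$ are exponentially small.

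Thus, up to $o(1)$ in $L^1$, a starting point in column $i$ contributes the
translate $X_i$ of $\EE[U_t\mid\mathbf c]$. Omitting the terms with $k>C_0t$
and the rare event that the segments are too large makes $X_i$ depend only on
the columns within distance $Ct$ of $i$. By the second claim of
Theorem~\ref{thm.renewal} we can also truncate $X_i$ at a constant, at a small
cost in $L^1$. The average of the truncated variables has variance
$\mathcal O(t/m)$. The first limit now follows from the first claim of that
theorem.

For the second limit we make the same reductions with $\ind_{F_B\le xz}$ in
place of $\Phi$. By Lemmas~\ref{lem.cocycle} and~\ref{lem.far} this indicator
equals $\ind_{k\II\le t}$ with probability tending to one, uniformly over
$k\le C_0t$ with $|k\II-t|\ge\eps t$.
\end{proof}

We apply the lemma to $e^{-s}\ind_{e^s>x}$, to $e^{-s}\ind_{\rho e^s>x}$ and to
$e^s\ind_{e^s\le x}$, each approximated from above and below by Lipschitz
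functions. For every $x>0$ this gives
\begin{equation}\label{tails}
\Pc(F_B>xz)\sim\frac{m\ell}{\II xz},\quad
\Pc(H_B>xz)\sim\frac{\theta m\ell}{\II xz},\quad
\Ec[F_B^2;F_B\le xz]\sim\frac{m\ell xz}\II,
\end{equation}
in the sense that the ratios tend to one in $L^1$.

\subsection{The total error}
Divide $[1,L]$ into intervals of length $\lfloor t^5\rfloor$, and attach the
remainder to the last one. By (IV) their number tends to infinity. Given the
profile, the pairs $(F_B,H_B)$ for the corresponding strips are independent.
If $R$ is the total weight of the alignments which lie in no single strip, then
\begin{equation}\label{split}
F=\sum_BF_B+R,\qquad\max_BH_B\le H\le\max_BH_B+R.
\end{equation}
In both parts of the theorem $z\ge mL$. We claim that for every $\delta>0$, in
probability,
\begin{equation}\label{error}
\Pc(R>\delta z)=o(mL/z).
\end{equation}

Let $R'$ be the weight of the alignments that cover more than $t^2$ letters. By
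Lemma~\ref{lem.long},
\begin{equation}\label{longs}
\PP(R'>1)\le\EE\sqrt{R'}\le CmLe^{-\kappa t^2}=o(mL/z).
\end{equation}
Every other alignment counted by $R$ lies in a strip of length
$\lceil t^3\rceil$ centred at a division point. These strips are disjoint and
have total length $\mathcal O(L/t^2)$. By \eqref{tails}, one of their weights
exceeds $z$ with probability $\mathcal O(mL/(zt^2))$. When the weights above
$z$ are omitted, their sum has mean $\mathcal O(mL/t)=o(z)$ by
Lemma~\ref{lem.strip} and variance $\mathcal O(mLz/t^2)$ by \eqref{tails}.
Chebyshev's inequality gives \eqref{error}.

\subsection{Convergence to the limiting distributions}
By passing to subsequences we may assume that the limits above hold for almost
every profile.

(b) Let $z=mL$. By independence and \eqref{tails},
$\Pc(\max_BH_B\le e^xz)\to\exp(-\theta e^{-x}/\II)$. The variables
$X_B=\II F_B/z$ are uniformly negligible and satisfy \eqref{criterion}. Put
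$b=\sum_B\Ec[F_B;F_B\le z/\II]$. Its asymptotics are given by
Lemma~\ref{lem.strip}. Since $R/z\to0$ in probability, both limit laws follow
from \eqref{split}.

(a) Now $mL/z\to0$, so independence and \eqref{tails} give
$$
\Pc(\max_BF_B>xz)\sim\frac{mL}{\II xz},\qquad
\Pc(\max_BH_B>xz)\sim\frac{\theta mL}{\II xz}.
$$
Together with \eqref{split} and \eqref{error} this proves the claim for $H$ and
the lower bound for $F$.

If $F>z$ and $R\le\delta z$, then one of three events occurs: some $F_B$
exceeds $(1-2\delta)z$; two of them exceed $\eps z$; or
$\sum_BF_B\ind_{F_B\le\eps z}>\delta z$. The second event has probability
$\mathcal O((mL/(\eps z))^2)=o(mL/z)$. The sum in the third has mean
$\mathcal O(mLt)=o(z)$ and variance at most $(1+o(1))\eps mLz/\II$. Hence
$$
\limsup\frac z{mL}\,\Pc(F>z)\le
\frac1\II\Big(\frac1{1-2\delta}+\frac\eps{\delta^2}\Big).
$$
Letting $\eps\to0$ and then $\delta\to0$ completes the proof.
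\qed

\section{Examples}\label{sec.examples}

\subsection{Two random sequences}
Let the types be the letters of $\mathcal A$ and $p=q$. Let $e_a(b)$ be a
positive substitution matrix with stationary law $q$ whose rows are not all
equal, and let $\tau$ be any common transition matrix that satisfies (II). This
is the probabilistic comparison of two random sequences, as in~\cite{YH01},
with linear or affine gap weights. Here (III) holds. The path of the chain is
independent of the profile, and every emitted letter has law $q$ after
averaging over its column. So $\bar Q=q$ and $\II_0=0$. Hence
Theorem~\ref{thm.main}(b) applies whenever $\log m$ and $\log L$ are
comparable, in particular for $m=L$, and for all gap probabilities. One still
has $\II_0=0$ if the matrices $\tau$ vary along the profile independently of
its letters.

\subsection{The multihit score}
The model of~\cite{Edd08} allows several local alignments in one target and
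adapts its parameters to $L$. Up to a constant factor the resulting sum has the
form
$$
F^{\rm mult}=\sum_{j\ge1}\epsilon^{j-1}\sum_{\gamma_1,\dots,\gamma_j}
\prod_{i=1}^jW(\gamma_i)\Big(1+\frac aL\Big)^{|\gamma_i|}.
$$
Here the $\gamma_i$ cover disjoint target intervals in increasing order,
$|\gamma|$ is the number of letters covered, $a\ge0$ is a constant, and
$\epsilon$ is of order $1/(Lm^2)$.

\begin{cor}
If $\log L=\mathcal O(\log m)$, then Theorem~\ref{thm.main} holds with
$F^{\rm mult}$ in place of $F$.
\end{cor}

\begin{proof}
The terms with $j\ge2$ which cover at most $t^2$ letters in total have mean at
most $C\sum_{j\ge2}\epsilon^{j-1}(mLt^2)^j=\mathcal O(Lt^4)$. This is $o(mL)$
by (IV).

Choose $\vartheta<1$ so close to one that
$\epsilon^\vartheta mL\le m^{-1/2}$. We need the estimate of
Lemma~\ref{lem.long} for products $G_{k_1}\cdots G_{k_j}$ over disjoint target
intervals, whose factors may use the same columns. Markov's inequality and
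Lemma~\ref{lem.long} show that, with probability tending to one, the profile
satisfies $\Ec G_k^\vartheta\le e^{-\kappa k}$ for all $m$ starting columns and
all $k\ge C_1\log m$. For every $k$ we have $\Ec G_k^\vartheta\le1$. After
decreasing $\kappa$ we therefore have
$\Ec G_k^\vartheta\le m^{1/4}e^{-\kappa k}$ for all $k$. Given the profile the
factors are independent. So the sum of the terms which cover more than $t^2$
letters has $\vartheta$th moment at most
$$
\epsilon^{-1}\sum_{k>t^2}\sum_{j\ge1}\binom{k-1}{j-1}m^{-j/4}
\Big(1+\frac aL\Big)^ke^{-\kappa k}\le Cz^2e^{-\kappa t^2/2}.
$$
It follows that $F\le F^{\rm mult}\le(1+Ct^2/L)F+X$, where
$\Pc(X>\delta z)=o(mL/z)$ for every $\delta>0$. Since $t^3/L\to0$, both parts
of the theorem carry over.
\end{proof}

\subsection{Where the universal formula fails}

\begin{thrm}\label{thm.fail}
Assume (I)--(III).

(a) There is $\eps>0$ such that $\Pc(V>z)\le mL\,z^{-1-\eps}$ for every
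profile, all $m,L$ and all large $z$.

(b) Let $z=mL$ satisfy (IV), and suppose that
$\liminf\,\log m/\log z>1-\II_0/\II$. Then $H/(mL)\to0$ in probability.
\end{thrm}

\begin{proof}
(a) By (II) all transition probabilities are less than one. An alignment
$\gamma$ with $k$ match states and $j$ other states thus has weight at most
$C^ke^{-\kappa j}$. If $W(\gamma)>z$, then $k\ge\kappa\log z$ and $j\le Ck$.
Group its segments into consecutive triples. At least half of these have
bounded size. The ends of a triple differ by at least $3$ in both coordinates,
so they can be joined by at least two routes, one with the deletions first and
one with the insertions first. Making these choices independently, we find for
the ends $u,v$ of $\gamma$
$$
Z(u,v)\ge(1+C^{-1})^{k/8}\,W(\gamma)\ge z^{1+\eps}.
$$
The likelihood ratio of the output of the chain started at $u$ with respect to
$q$ is a martingale of mean one in the number of letters, and it dominates
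$Z(u,v)$. Apply the maximal inequality and sum over $u$.

(b) For small $\eps$ we have eventually $\log L\le(\II_0/\II-4\eps)t$. By the
maximal inequality, with probability at least $1-e^{-\eps t}$ no subword $y$ of
the target in $[1,L]$ has $\Pi(y)>Le^{\eps t}$. Call this event $\mathcal U$. By
\eqref{longs} it suffices to consider the weights $Z^\circ(v)$ of the alignments
in the box which end at $v$ and cover at most $t^2$ letters. By Markov's
inequality and Lemma~\ref{lem.planted},
$$
\PP\big(\max_vZ^\circ(v)>\delta z,\ \mathcal U\big)
\le\frac1{\delta z}\sum_v\EE[Z^\circ(v);Z^\circ(v)>\delta z,\ \mathcal U]
\le\frac1\delta\sum_{k\le t^2}\pi_k.
$$
Here $\pi_k$ is the probability, for $\mathcal D_k$, that the alignments with at
most $t^2$ letters which end at $v_{k-1}$ have weight above $\delta z$, and that
the word covered by the planted alignment has $\Pi\le Le^{\eps t}$.

If $k\II\ge(1-\eps)t$, then the second event is rare in $t$ by
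Lemma~\ref{lem.rates}. If $k\II<(1-\eps)t$, then $Z_k\le z^{1-\eps/2}$ with
probability $1-\mathcal O(t^{-5})$, by Lemma~\ref{lem.cocycle} or, for small
$k/t$, by the resampling bound in the proof of Lemma~\ref{lem.far}. The other
alignments which end at $v_{k-1}$ belong to the classes (1) and (2) of that
proof, whose estimates did not use (V). So $\pi_k=\mathcal O(t^{-5})$ in both
cases.
\end{proof}

The situation in (b) occurs even for $m=L$. Take a common matrix $\tau$ and
distinct emission vectors $e_c$ whose ratios to one fixed positive vector
$e\ne q$ lie in $[e^{-\eps},e^\eps]$. Comparison with the constant profile
shows that $\II-\II_0=\mathcal O(\eps)$, while $\II_0$ stays bounded away from
zero as $\eps\to0$. Probabilistic normalisation of the weights therefore does
not by itself imply the formula of Theorem~\ref{thm.main}(b).

\end{document}
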